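\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SG}{\mathcal{SG}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\title[Resonance-free regions on cusp manifolds]{A short proof of Bonthonneau's theorem on resonance-free regions for manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a negatively curved manifold with one hyperbolic cusp, or with several cusps and a generic metric, only finitely many resonances lie between a fixed vertical strip and any logarithmic curve. This is due to Bonthonneau, who also described two kinds of exceptional surfaces. We give a short proof of his complete statement. The analytic part needs only bounds of Gr\"onwall type, and the genericity statements need only lengths of geodesics.
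\end{abstract}

\maketitle

Let $(M,g)$ be a \emph{cusp manifold}: a complete connected manifold of dimension $d+1$ and negative sectional curvature, made of a compact part and $\kappa\geq 1$ real hyperbolic cusps. The resolvent $(-\Delta-s(d-s))^{-1}$ continues meromorphically from $\Re s>d/2$ to $\C$, and its poles form the \emph{resonant set} $\Res(M,g)$. Away from the spectrum, they are the images under $s\mapsto d-s$ of the zeroes of the \emph{scattering determinant} $\varphi$.

For hyperbolic surfaces, $\varphi$ is a Dirichlet series times a quotient of Gamma functions, and Selberg \cite{Selberg} deduced that the resonances stay in a vertical strip. This fails for general metrics, by an example of Froese and Zworski \cite{FZ}. In variable negative curvature, the following is the main theorem of \cite{Bon}.

\begin{theorem}[Bonthonneau]\label{thm:main}
Denote by $\G(M)$ the space of smooth metrics that make $M$ a cusp manifold, with the $C^2$ topology.
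\begin{enumerate}[\upshape(I)]
\item One can find a hyperbolic cusp surface $(M,g_0)$ and a non-empty open set $U\subset\subset M$ such that $\Res(M,g)$ lies in a vertical strip whenever $g\in\G(M)$ equals $g_0$ outside $U$.
\item For every $M$ there is an open dense set $\G_0\subset\G(M)$, equal to $\G(M)$ if $\kappa=1$, with this property. For $g\in\G_0$ there is $\delta>d/2$ such that the set
\begin{equation}\label{eq:zone}
\{s\in\Res(M,g)\ :\ -C\log|\Im s|<\Re s<d-\delta\}
\end{equation}
is finite for every $C>0$.
\item There are a surface $(M,g)$ with two cusps, constants $\delta,T>0$ and $C_0\neq0$, and resonances $s_n=1-\tilde s_n+o(1)$, where the $\tilde s_n$ and their conjugates enumerate the zeroes of $se^{-sT}-C_0$, with this property. For every $C>0$, all but finitely many points of \eqref{eq:zone} are among the $s_n$ and $\overline{s_n}$.
\item For every $M$ there is an open dense set $\G_1\supset\G_0$ such that for $g\in\G_1$, the set \eqref{eq:zone} is finite for some $\delta>0$ and some $C>0$. The metric in \textup{(III)} belongs to $\G_1$.
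\end{enumerate}
\end{theorem}

The wording differs from \cite{Bon} in two places. In (III) we have written out the reflection $s\mapsto 1-s$, which is needed since $\Re\tilde s_n\to+\infty$. In (I), the metrics are described in \cite{Bon} as having constant curvature outside $U$, and the proof given there treats those that equal $g_0$ outside $U$. This is the only possible reading: appendix \ref{app} shows that (I) becomes false if just the curvature is prescribed. As for the topology, our sets $\G_0$ and $\G_1$ are open for $C^0$ convergence on compact sets, and dense for compactly supported smooth perturbations. So any of the usual meanings of ``$C^2$ topology'' on a non-compact manifold is allowed.

Theorem \ref{thm:main} will follow from a two-term expansion of the scattering matrix $(\phi_{ij})$. It involves the set $\SG_{ij}$ of geodesics scattered from the cusp $Z_i$ to the cusp $Z_j$, their sojourn times $\T(c)$, and the least of these times, $\T_{ij}$. We write $\sigma=\Re s$ throughout, and
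\[
\Omega_{\delta,C}=\{s\in\C\ :\ \delta\leq\sigma\leq C\log|\Im s|\}.
\]

\begin{theorem}\label{thm:expansion}
On any cusp manifold, there are $\delta>d$ and real numbers $a(c)>0$ and $b(c)$, with $\sum_c(a(c)+|b(c)|)e^{-\delta\T(c)}<\infty$, such that in each region $\Omega_{\delta,C}$,
\begin{equation}\label{eq:expansion}
s^{d/2}\phi_{ij}(s)=\sum_{c\in\SG_{ij}}\Big(a(c)+\frac{b(c)}{s}\Big)e^{-s\T(c)}+\Oo\big(|s|^{-2}e^{-\sigma\T_{ij}}\big).
\end{equation}
If the curvature is $-1$ within distance $\T_{ij}$ of $Z_i$, this holds in the whole half plane $\sigma\geq\delta$.
\end{theorem}

Expansions of this type go back to Guillemin \cite{Guillemin} in constant curvature. In \cite{Bon}, one is obtained to all orders, to the right of an abscissa that is identified as a pressure. We do not recover that abscissa, which plays no role in theorem \ref{thm:main}. We keep the outline of \cite{Bon}: a WKB approximation of the Eisenstein functions, stationary phase on horospheres, and Rouch\'e's theorem. The mechanisms behind our two examples are also taken from there. The proof becomes shorter for three reasons.

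First, we let every estimate lose an exponential of the distance travelled, so that the approximation of order $N$ is only valid in a half plane $\sigma\geq\delta_N$. This costs nothing, because an approximation of fixed order already deals with any strip $\delta\leq\sigma\leq\delta_N$. Gr\"onwall's lemma and a volume count then replace the Patterson densities, the modified Poincar\'e series and the stable manifold theorem of \cite{Bon}. Working up to exponential losses is an idea of B\'erard \cite{Berard}. It was applied to period integrals by Chen and Sogge \cite{CS} and by Wyman \cite{Wyman}, and to the wave trace of cusp manifolds in \cite{BonWeyl}, from which we borrow the word \emph{tame}.

Second, once such losses are allowed, stationary phase only requires the elementary alternative of lemma \ref{lem:phase}. No symbol estimates along the horospheres are needed.

Third, we define $\G_0$ and $\G_1$ by conditions on sojourn times alone, which suffices since $a(c)>0$. The study of the coefficients as functions of the metric in \cite[section 4]{Bon} reduces to one short computation on one surface.

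Section \ref{sec:geometry} contains the geometric estimates. We approximate the Eisenstein functions in section \ref{sec:E} and prove theorem \ref{thm:expansion} in section \ref{sec:phi}. The sets $\G_0$ and $\G_1$ are the subject of section \ref{sec:metric}, and section \ref{sec:applications} completes the proof of theorem \ref{thm:main}. The appendix is not used in that proof, and no result of \cite{Bon} is assumed.

\setcounter{section}{-1}
\section{Preliminaries}

We write $M=M_0\sqcup Z_1\sqcup\dots\sqcup Z_\kappa$, where $M_0$ is compact and the cusps have disjoint closures
\[
\overline{Z_i}=(-\infty,0]_r\times\mathbb{T}_i,\qquad g=dr^2+e^{2r}d\theta^2.
\]
Here $(\mathbb{T}_i,d\theta^2)$ is a flat $d$-dimensional torus. We let $H_i=\partial Z_i=\{r=0\}$, and denote its volume by $|H_i|$.

We use the following standard facts, see \cite{Muller83,Muller92}. For $\sigma>d$, the \emph{Eisenstein function} $E_i(s)$ is the unique solution of
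\[
(\Delta+s(d-s))E_i=0,\qquad E_i-\mathbf{1}_{Z_i}e^{-sr}\in L^2(M).
\]
Its mean over the torus $\{r\}\times\mathbb{T}_j\subset\overline{Z_j}$ is
\begin{equation}\label{eq:zero-mode}
\delta_{ij}e^{-sr}+\phi_{ij}(s)e^{(s-d)r}.
\end{equation}
The $\phi_{ij}$ are holomorphic for $\sigma>d$ and extend meromorphically to $\C$. With $\varphi=\det(\phi_{ij})$,
\[
|H_j|\phi_{ij}=|H_i|\phi_{ji},\qquad \varphi(\overline s)=\overline{\varphi(s)},\qquad\varphi(s)\varphi(d-s)=1.
\]
The resonant set lies in $\{\sigma\leq d\}$, and a point $s$ with $\sigma<0$ belongs to it if and only if $\varphi(d-s)=0$.

It is customary to state this with a height function $y=a_ie^{-r}$ on $Z_i$. Passing from one convention to the other, or replacing the cusps by smaller ones, multiplies $\varphi$ by the exponential of an affine function, and does not move its zeroes.

The letter $K$ stands for positive constants that may change from line to line.

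\section{Scattered geodesics and exponential bounds}\label{sec:geometry}

\subsection{The covering attached to a cusp}

We call \emph{horoballs} the components of the preimages of the $\overline{Z_j}$ in the universal cover $\widetilde M$. They are pairwise disjoint. Being closed, connected and locally convex in a Hadamard manifold, they are convex. Hence the outer normal exponential map of a horoball is a diffeomorphism onto its complement, see \cite{BO}.

Fix $i$, and let $X$ be the quotient of $\widetilde M$ by the stabilizer of a horoball over $Z_i$. We obtain a Riemannian covering
\[
\pr:X=\R_r\times\mathbb{T}_i\to M,
\]
which identifies $\{r\leq0\}$ with $\overline{Z_i}$. The function $r$ is the signed distance to $\{r=0\}$. The integral curves of $V=\nabla r=\partial_r$ are geodesics, which we call \emph{rays}.

The curvature tensor $R$ and all its covariant derivatives are bounded, since $M_0$ is compact. Say that the sectional curvature is at least $-k_0^2$, with $k_0\geq1$. Along a ray, $S=\nabla V|_{V^\perp}$ solves the Riccati equation $S'+S^2+R(\cdot,V)V=0$, and $S=1$ for $r\leq0$. Comparison with constant curvature \cite{EH} gives
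\begin{equation}\label{eq:hessian}
0\leq\nabla^2r\leq k_0.
\end{equation}

\begin{definition}
A smooth tensor $f$ on $X$ is \emph{tame} if for each $k\geq0$ there is $K$ such that $|\nabla^kf|\leq Ke^{Kr}$ on $\{r\geq0\}$.
\end{definition}

Sums, products, contractions and covariant derivatives of tame tensors are tame.

\begin{lemma}\label{lem:tame}
The field $V$ is tame. If $f$ is a smooth function and $\partial_rf$ is tame, then $f$ is tame.
\end{lemma}

\begin{proof}
Denote by $*$ any universal linear combination of contractions. For a tensor $f$, the Ricci identity gives $\nabla_V\nabla f=\nabla\nabla_Vf+\nabla V*\nabla f+R*V*f$. Iterating,
\[
\nabla_V\nabla^kf=\nabla^k\nabla_Vf+\sum_{l=1}^k\nabla^lV*\nabla^{k+1-l}f+\sum_{l+m+n=k-1}\nabla^lR*\nabla^mV*\nabla^nf.
\]
Take $f=V$, so that $\nabla_Vf=0$. Both $V$ and $\nabla V$ are bounded, by \eqref{eq:hessian}. For $k\geq2$, derivatives of order $k$ occur on the right only in the form $\nabla V*\nabla^kV$. By induction on $k$, we therefore have
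\[
|\nabla_V\nabla^kf|\leq K|\nabla^kf|+Ke^{Kr}.
\]
Since $\{r=0\}$ is compact, Gr\"onwall's lemma along the rays gives $|\nabla^kf|\leq Ke^{Kr}$. Now that $V$ is tame, the same induction, started at $k=0$, proves the second statement.
\end{proof}

\begin{lemma}\label{lem:count}
There is $D>0$ such that
\[
\sup_{m\in M}\ \sum_{\pr(x)=m,\ r(x)\geq0}e^{-Dr(x)}<\infty.
\]
\end{lemma}

\begin{proof}
Suppose that $m$ has a preimage in $\{0\leq r\leq t\}$. Then $m$ is within distance $t$ of $M_0$, so the injectivity radius at $m$ is larger than $e^{-t}/K$, with $K\geq1$. The balls of this radius around such preimages are disjoint, and each has volume at least a constant times $e^{-(d+1)t}$. They lie in $\{r\leq t+1\}$, whose volume is at most $Ke^{Kt}$ by \eqref{eq:hessian}. So there are at most $Ke^{Kt}$ such preimages, uniformly in $m$.
\end{proof}

\subsection{The phase function}

Fix also $j$, and set
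\[
\Sigma=\pr^{-1}(H_j)\cap\{r>0\},\qquad\psi=r|_\Sigma.
\]
Thus $\Sigma$ is the full preimage of $H_j$, with the component $\{r=0\}$ removed if $i=j$. It is not empty, since $X$ has infinite volume and so $\pr$ has infinite degree. It is a closed hypersurface of $X$, so $\psi$ is proper.

As $\Sigma$ covers the flat torus $H_j$, it is flat and complete, with injectivity radius bounded below. Since $H_j$ is compact, derivatives along $\Sigma$ are controlled by covariant derivatives in $X$. Tame functions thus restrict to \emph{tame functions on $\Sigma$}, meaning that each of their derivatives is $\Oo(e^{K\psi})$. By lemma \ref{lem:tame}, this applies to $\psi$. Integrating lemma \ref{lem:count} over $H_j$, we get
\begin{equation}\label{eq:integrable}
\int_\Sigma e^{-D\psi}<\infty.
\end{equation}
We write $\psi'$ and $\psi''$ for the gradient and the Hessian of $\psi$ on $\Sigma$.

\begin{lemma}\label{lem:phase}
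Let $x\in\Sigma$. Either $|\psi'(x)|\geq\frac12e^{-\psi(x)/2}$, or all of the following hold.
\begin{enumerate}[\upshape(a)]
\item At $x$, the ray is entering $\pr^{-1}(Z_j)$, and $\frac12\leq\psi''(x)\leq 1+k_0$.
\item There is a critical point $x_*$ of $\psi$ with $\psi(x_*)\leq\psi(x)$ and $\dist_\Sigma(x,x_*)\leq2|\psi'(x)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the unit normal to $\Sigma$ pointing out of the cusp, and $w=-\langle V,\nu\rangle$. We have $\nabla_Y\nu=Y$ for $Y$ tangent to $\Sigma$, so
\begin{equation}\label{eq:psi}
|\psi'|^2+w^2=1,\qquad\psi''=\nabla^2r|_{T\Sigma}+w.
\end{equation}
Suppose that $w(x)<0$. Then the projected ray is leaving $Z_j$, after a stay of some length $\tau$. At $r=0$ it was not in $Z_j$, so $\tau\leq\psi(x)$. In the half-space model, this stay is an arc of a half circle, symmetric about its top. At time $t$ from the top, the horizontal part of the unit velocity has norm $1/\cosh t$. Hence
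\[
|\psi'(x)|=1/\cosh(\tau/2)\geq e^{-\psi(x)/2}.
\]
On the open set $W=\{|\psi'|<\frac12e^{-\psi/2}\}$ we thus have $w\geq0$, and then $w\geq\frac12$ by \eqref{eq:psi}. Together with \eqref{eq:hessian}, this gives (a).

Now follow the flow of $-\psi'$ from $x\in W$. The function $\psi$ decreases, and $\frac{d}{dt}|\psi'|^2\leq-|\psi'|^2$ as long as we are in $W$. So the trajectory never leaves $W$, and its speed at time $t$ is at most $e^{-t/2}|\psi'(x)|$. It converges to a point $x_*$ as in (b).
\end{proof}

A \emph{scattered geodesic} $c\in\SG_{ij}$ is an oriented geodesic that is a line $\{\theta=\mathrm{const}\}$ of $Z_i$ for very negative times, and such a line of $Z_j$ for very positive times. Its \emph{sojourn time} $\T(c)>0$ is the time between its first crossing of $H_i$ and its last crossing of $H_j$. By (a), the elements $c$ of $\SG_{ij}$ correspond bijectively to the critical points $x_c$ of $\psi$, and $\T(c)=\psi(x_c)$. These points are non-degenerate and $\psi$ is proper, so only finitely many $c$ have sojourn time below a given bound. Moreover $\T_{ij}=\min\psi$.

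In $\widetilde M$, a scattered geodesic is a common perpendicular of two horoballs. Any two horoballs have a shortest connecting segment, because $\psi$ attains its minimum on each component of $\Sigma$. They have no other common perpendicular, as there is no rectangle in negative curvature. So scattered geodesics are labelled by ordered pairs of distinct horoballs modulo $\pi_1(M)$, and
\begin{equation}\label{eq:distance}
\begin{gathered}
\T(c)\text{ is the distance between the two horoballs,}\\
\text{and only $c$ realizes this distance.}
\end{gathered}
\end{equation}

\section{Approximation of the Eisenstein functions}\label{sec:E}

Define $J$ on $X$ by $\log J=\frac12\int_0^r(d-\Delta r)\,dr$, where the integral is along the rays. The function $\log J$ is tame by lemma \ref{lem:tame}, and it is $\Oo(r)$ by \eqref{eq:hessian}. So $J$ and $1/J$ are tame. Since $|\nabla r|=1$, we have for any function $u$
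\[
(\Delta+s(d-s))(e^{-sr}u)=e^{-sr}\big(\Delta u-2sJ\,\partial_r(u/J)\big).
\]
Accordingly, we set
\begin{equation}\label{eq:transport}
u_0=J,\qquad u_{n+1}=\frac J2\int_0^r\frac{\Delta u_n}{J}\,dr,\qquad P_N=e^{-sr}\sum_{n=0}^Ns^{-n}u_n.
\end{equation}
The $u_n$ are real and tame, and
\begin{equation}\label{eq:wkb}
(\Delta+s(d-s))P_N=s^{-N}e^{-sr}\Delta u_N.
\end{equation}
Let $\rho\geq0$ be such that the curvature is $-1$ within distance $\rho$ of $Z_i$. One may always take $\rho=0$. On $\{r\leq\rho\}$ we have $\Delta r=d$, so $u_0=1$ and the other $u_n$ vanish there.

\begin{proposition}\label{prop:E}
For each $N\geq0$ there is $\delta_N>d$ such that, uniformly for $\sigma\geq\delta_N$,
\begin{equation}\label{eq:phi-integral}
\phi_{ij}(s)=\sum_{n=0}^N\frac{s^{-n}}{|H_j|}\int_\Sigma e^{-s\psi}u_n+\Oo(|s|^{-N}e^{-\sigma\rho}).
\end{equation}
In that half plane, $\phi_{ij}$ and $\|E_i-\mathbf{1}_{Z_i}e^{-sr}\|_{L^2}$ are bounded.
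\end{proposition}

\begin{proof}
Let $E_{i,N}(m)=\sum_{\pr(x)=m}P_N(x)$. By tameness and lemma \ref{lem:count}, there is $\delta_N\geq d+1$ such that the following holds for $\sigma\geq\delta_N$. The sum converges locally uniformly with two derivatives, and $E_{i,N}-\mathbf{1}_{Z_i}e^{-sr}$ is bounded uniformly in $m$ and $s$. Also, as the right side of \eqref{eq:wkb} is supported in $\{r\geq\rho\}$,
\[
\sup_M|(\Delta+s(d-s))E_{i,N}|\leq K|s|^{-N}e^{-\sigma\rho}.
\]
Since $M$ has finite volume, $v=E_i-E_{i,N}$ and $\Delta v$ are in $L^2$. Since $M$ is complete, $v$ is in the domain of the self-adjoint operator $\Delta$.

For $\lambda\geq0$, write $\lambda=d^2/4+\mu^2$, with $|\Im\mu|\leq d/2$. Then
\[
\lambda-s(d-s)=(s-d/2+\mathrm{i}\mu)(s-d/2-\mathrm{i}\mu).
\]
Both factors have modulus at least $1$, and one of them has modulus at least $|\mu|$. By the spectral theorem, the resolvent is bounded from $L^2$ to the Sobolev space $H^1$, uniformly for $\sigma\geq d+1$. Hence $\|v\|_{H^1}\leq K|s|^{-N}e^{-\sigma\rho}$. By the trace inequality, the mean of $v$ over $H_j$ satisfies the same bound. Finally, the mean of $E_i$ over $H_j$ is $\delta_{ij}+\phi_{ij}$, and that of $E_{i,N}$ is $\delta_{ij}+|H_j|^{-1}\int_\Sigma P_N$.
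\end{proof}

\section{Expansion of the scattering matrix}\label{sec:phi}

\subsection{Stationary phase with exponential losses}

\begin{lemma}\label{lem:stationary}
Let $u$ be a real tame function on $\Sigma$. Uniformly in some right half plane,
\[
s^{d/2}\int_\Sigma e^{-s\psi}u=\sum_{c\in\SG_{ij}}\Big(\alpha_c(u)+\frac{\beta_c(u)}{s}\Big)e^{-s\T(c)}+\Oo(|s|^{-2}e^{-\sigma\T_{ij}}),
\]
and both series converge absolutely there. Here
\[
\alpha_c(u)=(2\pi)^{d/2}\,u(x_c)\,(\det\psi''(x_c))^{-1/2},
\]
and the real number $\beta_c(u)$ only depends on the germs of $\psi$ and $u$ at $x_c$.
\end{lemma}

\begin{proof}
\textbf{1. Near the critical points.} In Euclidean coordinates centered at $x_c$, on a ball whose radius does not depend on $c$,
\[
\psi(x)=\T(c)+\langle Q(x)x,x\rangle,\qquad Q(x)=\int_0^1(1-t)\psi''(tx)\,dt.
\]
We have $\frac14\leq Q(0)\leq K$ by lemma \ref{lem:phase}. As $|\psi'|\leq1$, each derivative of $Q$ and of $u$ is $\Oo(e^{K\T(c)})$ on this ball. Let $\epsilon_c=K_1^{-1}e^{-K_1\T(c)}$. If the constant $K_1$ is large enough, then on $\{|x|<2\epsilon_c\}$ we have $Q\geq\frac18$, and the differential of $x\mapsto y=Q(x)^{1/2}x$ is within $\frac14$ of $Q(0)^{1/2}$. This map is then a diffeomorphism of that ball onto its image, each derivative of its inverse is $\Oo(e^{K\T(c)})$, and $\psi=\T(c)+|y|^2$.

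In particular, there is no other critical point within $2\epsilon_c$ of $x_c$, so the balls $B(x_c,\epsilon_c)$ are disjoint. Restricting \eqref{eq:integrable} to them shows that $\sum_ce^{-K\T(c)}<\infty$ for some $K$. It follows that for any given $K$, in some right half plane,
\begin{equation}\label{eq:sums}
\sum_ce^{(K-\sigma)\T(c)}+\int_\Sigma e^{(K-\sigma)\psi}=\Oo(e^{-\sigma\T_{ij}}).
\end{equation}

Fix a smooth cutoff $\chi_0$ supported in $\{|x|<1\}$ and equal to $1$ on $\{|x|\leq\frac12\}$, and let $\chi_c(x)=\chi_0(x/\epsilon_c)$. Changing variables,
\[
\int_\Sigma e^{-s\psi}\chi_cu=e^{-s\T(c)}\int_{\R^d}e^{-s|y|^2}v_c(y)\,dy,
\]
where $v_c$ is supported in a fixed ball, and each of its derivatives is $\Oo(e^{K\T(c)})$. We use Parseval's formula, and the inequality $|e^{-z}-1+z|\leq|z|^2/2$ for $\Re z\geq0$. Uniformly for $\sigma>0$,
\begin{align*}
\Big(\frac s\pi\Big)^{d/2}\int e^{-s|y|^2}v_c\,dy&=\frac1{(2\pi)^d}\int e^{-|\xi|^2/4s}\,\widehat{v_c}(\xi)\,d\xi\\
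&=v_c(0)+\frac{\Delta v_c(0)}{4s}+\Oo\big(|s|^{-2}\|v_c\|_{C^{d+5}}\big).
\end{align*}
Summing over $c$ with \eqref{eq:sums}, we get the announced terms and remainder.

\textbf{2. Away from the critical points.} The function $\chi=\sum_c\chi_c$ is tame. We claim that $|\psi'|\geq K^{-1}e^{-K\psi}$ on the support of $1-\chi$. Indeed, if $x$ is in that support and $|\psi'(x)|<\frac12e^{-\psi(x)/2}$, lemma \ref{lem:phase} provides $c$ with $\T(c)\leq\psi(x)$ and $2|\psi'(x)|\geq\dist_\Sigma(x,x_c)\geq\epsilon_c/2$.

Therefore the operator $\mathcal Lf=\operatorname{div}(f\psi'/|\psi'|^2)$ preserves the tame functions supported in that set. For $\sigma$ large,
\[
\int_\Sigma e^{-s\psi}(1-\chi)u=s^{-d-2}\int_\Sigma e^{-s\psi}\mathcal L^{d+2}\big((1-\chi)u\big)=\Oo(|s|^{-d-2}e^{-\sigma\T_{ij}})
\]
by \eqref{eq:sums}. The integrations by parts are justified because $\Sigma$ is complete, and the vector fields involved are integrable together with their divergences.
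\end{proof}

\subsection{The matrix and its determinant}

\begin{proof}[Proof of theorem \ref{thm:expansion}]
Set
\begin{equation}\label{eq:ab}
a(c)=\frac{\alpha_c(u_0)}{|H_j|}>0,\qquad b(c)=\frac{\beta_c(u_0)+\alpha_c(u_1)}{|H_j|}.
\end{equation}
Let $N\geq1$, and apply lemma \ref{lem:stationary} to each term of \eqref{eq:phi-integral}. After increasing $\delta_N$, we obtain \eqref{eq:expansion} for all $i,j$ and $\sigma\geq\delta_N$, up to an additional error
\begin{equation}\label{eq:extra}
\Oo(|s|^{d/2-N}e^{-\sigma\rho}).
\end{equation}
Let $\delta=\delta_{d+2}$. If we can take $\rho=\T_{ij}$, then \eqref{eq:extra} with $N=d+2$ is absorbed by the remainder of \eqref{eq:expansion} for all $\sigma\geq\delta$.

In general, take $\rho=0$. Given $C$, choose $N'\geq d+2+C\T_{ij}$. In $\Omega_{\delta,C}$ we have $|s|^{-C\T_{ij}}\leq e^{-\sigma\T_{ij}}$, so \eqref{eq:extra} with $N=N'$ is absorbed when $\sigma\geq\delta_{N'}$. When $\delta\leq\sigma\leq\delta_{N'}$, the factor $e^{-\sigma\T_{ij}}$ is bounded below, and $N=d+2$ suffices.
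\end{proof}

A \emph{cycle} is a family $\cc=(c_1,\dots,c_\kappa)$ with $c_i\in\SG_{i\,p(i)}$, for some permutation $p$. Its \emph{sign} $\varepsilon(\cc)$ is the signature of $p$, and its \emph{length} is $\T(\cc)=\sum\T(c_i)$. Only finitely many cycles have length below a given bound. The least length is $\T^0=\min_p\sum_i\T_{i\,p(i)}$. Expanding the determinant, we find that wherever \eqref{eq:expansion} holds for all $i,j$,
\begin{equation}\label{eq:det}
s^{\kappa d/2}\varphi(s)=L_0(s)+\frac{L_1(s)}s+\Oo(|s|^{-2}e^{-\sigma\T^0}).
\end{equation}
Here $L_0$ and $L_1$ are real Dirichlet series in the $e^{-s\T(\cc)}$, absolutely convergent for $\sigma\geq\delta$, and
\begin{equation}\label{eq:L0}
L_0(s)=\sum_{\cc}\varepsilon(\cc)\,a(c_1)\cdots a(c_\kappa)\,e^{-s\T(\cc)}.
\end{equation}

\section{Dependence of the sojourn times on the metric}\label{sec:metric}

\begin{definition}
A number $t$ is a \emph{pure length} if there are cycles of length $t$, and they all have the same sign. We let $\G_1$ be the set of $g\in\G(M)$ that have a pure length, and $\G_0\subset\G_1$ the set of those for which $\T^0$ is pure.
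\end{definition}

Shrinking the cusps adds the same constant to the lengths of all cycles, so these sets do not depend on the choice of the $Z_i$. If $\kappa=1$, then $\G_0=\G(M)$. Since $a(c)>0$, the coefficient of $e^{-st}$ in $L_0$ is not zero when $t$ is pure.

\subsection{Density}

Suppose that $g,g'\in\G(M)$ agree on the cusps and that $g'\geq g$. They have the same horoballs, so their scattered geodesics have the same labels. By \eqref{eq:distance},
\begin{equation}\label{eq:monotone}
\begin{gathered}
\T_{g'}(c)\geq\T_g(c),\quad\text{with equality if and only if}\\
g'(\dot c,\dot c)=g(\dot c,\dot c)\text{ along the $g$-geodesic $c$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:dense}
For $g\in\G(M)$, there is a smooth function $f\geq0$, supported in finitely many disjoint small balls inside $M_0$, such that $(1+\epsilon f)g\in\G_0$ for all small $\epsilon>0$.
\end{lemma}

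\begin{proof}
Call \emph{support} of a cycle the set of its geodesics, with the orientations forgotten. The support determines the sign. Indeed, it is the set of edges of a graph whose vertices are the cusps, and the components of this graph are the orbits of the permutation.

Among the shortest cycles, choose $\cc$ with a support that is minimal for inclusion. Finitely many geodesics outside this support occur in shortest cycles. Each of them meets the geodesics of $\cc$ at finitely many points of $M_0$. So we can choose $f$ as in the statement, positive at some point of each of them, and zero on the geodesics of $\cc$.

For small $\epsilon$, the metric $(1+\epsilon f)g$ is negatively curved. By \eqref{eq:monotone}, its shortest cycles are those shortest cycles of $g$ whose support is contained in that of $\cc$. By minimality they all have the same support, hence the same sign.
\end{proof}

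\subsection{Openness}

A metric close to $g$ need not agree with $g$ far out in the cusps. We will see that, up to a small error, this only translates the lengths of the cycles.

\begin{lemma}\label{lem:open}
The sets $\G_0$ and $\G_1$ are open in $\G(M)$ for the topology of uniform convergence on compact sets.
\end{lemma}

\begin{proof}
Let $t$ be a pure length of $g$, and $\eta>0$ such that all other lengths are at distance at least $3\eta$ from $t$. Put $\epsilon=\eta/(5\kappa)$. Shrinking the cusps, which changes $t$ but not $\eta$, we may assume that each torus $H_i$ has intrinsic diameter at most $\epsilon$. Write $[x]=\min(x,t+3\eta)$.

Let $g'\in\G(M)$. For a scattered geodesic $c$ of $g$, let $\ell(c)$ be the $g'$-distance between its two $g$-horoballs. Suppose that $g'$ is close enough to $g$ on the compact $(t+3\eta+1)$-neighbourhood of $M_0$. Then each $H_i$ has $g'$-diameter at most $2\epsilon$. Moreover, a path from $M_0$ of length at most $t+3\eta$, for either metric, stays in that neighbourhood. So we also have $|[\ell(c)]-[\T_g(c)]|\leq\epsilon$ for all $c$.

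Choose cusps $Z_i'$ for $g'$ with $\overline{Z_i'}\subset Z_i$, and let $\tau_i$ be the $g'$-distance from $H_i$ to $Z_i'$. Since $Z_i'$ contains a smaller cusp of $g$, the map $\pi_1(Z_i')\to\pi_1(Z_i)$ is onto. Hence each $g$-horoball contains exactly one $g'$-horoball, and this identifies the labels of the scattered geodesics of $g$ and $g'$. For $c\in\SG_{ij}$, \eqref{eq:distance} gives
\[
\tau_i+\ell(c)+\tau_j\leq\T_{g'}(c)\leq(\tau_i+2\epsilon)+\ell(c)+(\tau_j+2\epsilon).
\]
The lower bound holds because a path between the inner horoballs has to cross the boundaries of the outer ones. The upper bound holds because each point on the boundary of an outer horoball over $Z_i$ is within $\tau_i+2\epsilon$ of the inner one.

Let $\tau=2\sum\tau_i$. For non-negative numbers, $[\sum x_i]=[\sum[x_i]]$. Hence every cycle satisfies
\[
\big|[\T_{g'}(\cc)-\tau]-[\T_g(\cc)]\big|\leq5\kappa\epsilon=\eta.
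\]
So a cycle that is shorter (resp.\ longer) than $t$ for $g$ is, for $g'$, strictly shorter (resp.\ longer) than every cycle of $g$-length $t$. The $g'$-lengths of the cycles of $g$-length $t$ are therefore pure. If $t=\T^0$, the least length of $g'$ is one of them.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Locating the zeroes}

\begin{lemma}\label{lem:zeroes}
Consider an expansion \eqref{eq:det} in which $L_0$ has a first non-zero term $Ae^{-s(\T^0+T)}$, with $T\geq0$. Let $B$ be the coefficient of $e^{-s\T^0}$ in $L_1$. For $\delta$ large enough, the following holds.
\begin{enumerate}[\upshape(a)]
\item If $CT<1$, then $\varphi$ has finitely many zeroes in $\Omega_{\delta,C}$.
\item If $T=0$ and \eqref{eq:det} holds in a right half plane, then $\varphi$ has finitely many zeroes in $\{\sigma\geq\delta\}$.
\item If $T>0$ and $B\neq0$, let $C_0=-B/A$, and let $\tilde s_n$ be the zeroes of $se^{-sT}-C_0$ with large positive imaginary part. Then $\varphi$ has zeroes $z_n=\tilde s_n+o(1)$. For each $C$, all but finitely many zeroes of $\varphi$ in $\Omega_{\delta,C}$ are among the $z_n$ and $\overline{z_n}$.
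\end{enumerate}
\end{lemma}

\begin{proof}
For some $\eta>0$, we can rewrite \eqref{eq:det} as
\begin{equation}\label{eq:two-terms}
s^{1+\kappa d/2}e^{s\T^0}\varphi(s)=Ase^{-sT}(1+e_1)+B+e_2+e_3.
\end{equation}
The $e_k$ are holomorphic, $e_1$ and $e_2$ are $\Oo(e^{-\eta\sigma})$ in a half plane, and $e_3=\Oo(1/|s|)$ wherever \eqref{eq:det} holds. Fix $\delta$ so that for $\sigma\geq\delta$ we have $|e_1|\leq1/20$, and also $|e_2|\leq|B|/20$ if $B\neq0$. This choice does not involve $C$.

By \eqref{eq:two-terms}, $|s|e^{-\sigma T}$ is bounded on the zeroes considered in (a) and (b). This quantity is at least $|s|^{1-CT}$ in case (a), and equals $|s|$ in case (b). So these zeroes form a bounded set, which is finite.

For (c), fix $C$, which we may assume larger than $1/T$. By symmetry, it is enough to consider $\Im s$ large and positive. In that part of $\Omega_{\delta,C}$, the equation $\varphi=0$ reads $se^{-sT}=C_0e^{h(s)}$, where
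\[
h=\log\big(1+(e_2+e_3)/B\big)-\log(1+e_1).
\]
We have $|h|\leq\frac14$ there, and $h\to0$ as $\sigma\to\infty$. Fix a value of $\log C_0$, and let $\Phi(s)=Ts-\log s+\log C_0$. The zeroes of $\varphi$ are then given by $\Phi+h\in2\pi\mathrm{i}\Z$, and those of $se^{-sT}-C_0$ by $\Phi\in2\pi\mathrm{i}\Z$. In both cases, large $\Im s$ corresponds to the values $2\pi\mathrm{i}n$ with $n$ large.

On the half plane $\{\Im s\geq2/T\}$ we have $|\Phi'-T|\leq T/2$, so
\begin{equation}\label{eq:Phi}
|\Phi(s)-\Phi(s')|\geq T|s-s'|/2.
\end{equation}
For large $n$, the map $s\mapsto(2\pi\mathrm{i}n+\log s-\log C_0)/T$ is a contraction of this half plane. Its fixed point $\tilde s_n$ is the solution of $\Phi=2\pi\mathrm{i}n$, and
\[
\Im\tilde s_n=2\pi n/T+\Oo(1),\qquad\Re\tilde s_n=T^{-1}\log|\tilde s_n/C_0|.
\]
For large $n$, the closed disc of radius $1/T$ around $\tilde s_n$ thus lies in $\Omega_{\delta,C}$. On its boundary and outside it, $|\Phi-2\pi\mathrm{i}n|\geq\frac12>|h|$ by \eqref{eq:Phi}. By Rouch\'e's theorem, $\Phi+h=2\pi\mathrm{i}n$ has exactly one solution $z_n$, and it lies in the disc. Using \eqref{eq:Phi} again, $|z_n-\tilde s_n|\leq2|h(z_n)|/T\to0$.
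\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Up to finitely many points, $s\mapsto d-s$ maps the set \eqref{eq:zone} into the set of zeroes of $\varphi$ in $\Omega_{\delta,2C}$. The sets $\G_0\subset\G_1$ are open and dense, by lemmas \ref{lem:dense} and \ref{lem:open}. For $g\in\G_1$, the series $L_0$ has a non-zero term, and for $g\in\G_0$ we have $T=0$. So lemma \ref{lem:zeroes}(a) gives (II) and the first assertion of (IV).

Part (I) follows from lemma \ref{lem:zeroes}(b) and the example in section \ref{sec:one}. Part (III) and the last assertion of (IV) follow from lemma \ref{lem:zeroes}(c) and the example in section \ref{sec:two}, with $s_n=1-z_n$. The finitely many zeroes of $se^{-sT}-C_0$ with bounded imaginary part do not affect the statement.
\end{proof}

\subsection{The two examples}

\subsubsection{A surface with one cusp}\label{sec:one}

Take any hyperbolic surface $(M,g_0)$ with one cusp, and enlarge the cusp until its boundary first touches itself. The closure of this maximal cusp lifts to a locally finite family of horodiscs with disjoint interiors. They do not cover a neighbourhood of a point where two of them are tangent. So there is an open disc $U$ at some distance $\eta>0$ from the maximal cusp.

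Let $Z_1$ be the maximal cusp with its boundary moved inwards by $\eta/3$. The geodesic through a point of tangency, orthogonal to the horocycles, is scattered. It has sojourn time $2\eta/3$ and stays away from $U$. If $g\in\G(M)$ equals $g_0$ outside $U$, we thus have $\T_{11}\leq2\eta/3$, while the curvature is $-1$ within distance $\eta$ of $Z_1$. By theorem \ref{thm:expansion}, the expansion \eqref{eq:det} holds in a half plane. Since $\kappa=1$, we have $T=0$, and lemma \ref{lem:zeroes}(b) applies.

\subsubsection{A surface with two cusps}\label{sec:two}

Let $M=(\R^2\setminus\Z^2)/(2\Z\times\Z)$, and cut it into four triangles along the segments from each lattice point $m$ to $m+(0,1)$, $m+(1,0)$ and $m+(1,1)$. There are six edges: one loop at each puncture, and four edges $c_1,\dots,c_4$, which we orient from the first puncture to the second.

An ideal hyperbolic triangle has three pairwise tangent horodiscs at its vertices. They cut out arcs of length $1$, and there is one point of tangency on each side. Give each of the four triangles this geometry, and glue them so that the points of tangency match. The arcs close up into two horocycles of length $6$. We obtain a complete hyperbolic metric $g_0$ with two cusps that have disjoint interiors. Their boundaries have exactly six points of tangency, one on each edge.

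Move these boundaries inwards by $1$ to define $Z_1$ and $Z_2$. By \eqref{eq:distance}, the six edges are the only scattered geodesics with sojourn time $2$, up to orientation. All others have sojourn time at least $2+\eta$, for some $\eta>0$.

We now modify $g_0$ in three disjoint small discs inside $M_0$, each of which meets only one edge.
\begin{itemize}
\item Near a point of $c_3$ and near a point of $c_4$, multiply the metric by $1+\epsilon\chi$, where $\chi\geq0$ is a bump function, positive at these points.
\item In the coordinates $(r,\theta)$ of $Z_1$, which remain valid for $r<1$, let $c_1$ be $\{\theta=0\}$. Near $(\frac12,0)$, replace the metric by
\begin{equation}\label{eq:perturbation}
dr^2+e^{2r+2\epsilon f}d\theta^2,\qquad f=\lambda(r)\,\theta^2\zeta(\theta).
\end{equation}
Here $\lambda\geq0$ and $\zeta\geq0$ are bump functions at $\frac12$ and $0$, with $\lambda\not\equiv0$ and $\zeta=1$ near $0$.
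\end{itemize}
Fix $\epsilon>0$ small. The new metric $g$ is negatively curved, and $g\geq g_0$. By \eqref{eq:monotone}, the two loops, $c_1$ and $c_2$ still have sojourn time $2$. The times of $c_3$ and $c_4$ now lie in $(2,2+\eta)$, and all others are at least $2+\eta$.

So $\T^0=4$, and the next length is $4+T=2+\min(\T(c_3),\T(c_4))<4+\eta$. Even cycles have length $4$ or at least $4+\eta$. Hence $4+T$ is pure, and $g\in\G_1$.

Since $|H_1|=|H_2|$, we have $\varphi=\phi_{11}\phi_{22}-\phi_{12}^2$, and we use this formula to obtain \eqref{eq:det}. The coefficient $A$ of $e^{-s(4+T)}$ in $L_0$ is negative. It remains to compute the coefficients of $e^{-4s}$.

Near the loops and $c_2$, the metric is unchanged. Near the corresponding critical points we thus have $u_0=1$, $u_1=0$, and $\psi=2+\log(1+x^2)$, where $x$ is the arclength on $\Sigma$. By \eqref{eq:ab}, the loops, with either orientation, and $c_2$ all have the same coefficients $a>0$ and $b$.

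Now consider $c_1$. In a thin neighbourhood of it, the normal coordinates $(r,\theta)$ of $g_0$ are also those of $g$, because of the form of \eqref{eq:perturbation}. There, $\Delta r=1+\epsilon\partial_rf$, so $J=e^{-\epsilon f/2}$. The germs of $\psi$ and $u_0$ at $x_{c_1}$ are therefore unchanged. On $\{\theta=0\}$ we have $J=1$ and $\Delta J=e^{-2r}\partial_\theta^2J=-\epsilon e^{-2r}\lambda(r)$. By \eqref{eq:transport} and \eqref{eq:ab},
\[
a(c_1)=a,\qquad b(c_1)=b-a\gamma,\qquad\text{where }\gamma=\frac\epsilon2\int e^{-2r}\lambda(r)\,dr>0.
\]
Each loop is counted with its two orientations, so the factor of $e^{-4s}$ in $s\varphi(s)$ is
\[
\Big(2a+\frac{2b}s\Big)^2-\Big(2a+\frac{2b-a\gamma}s\Big)^2=\frac{4a^2\gamma}s+\Oo(|s|^{-2}).
\]
Thus $L_0$ starts with $Ae^{-s(4+T)}$, where $T>0$, and $B=4a^2\gamma\neq0$. Lemma \ref{lem:zeroes}(c) applies, and the proof of theorem \ref{thm:main} is complete.

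\appendix

\section{On the hypothesis in part (I)}\label{app}

\begin{proposition}
Let $M$ be a hyperbolic cusp surface and $U\subset M$ a non-empty open set. There is $g'\in\G(M)$, with curvature $-1$ outside $U$, whose resonances do not lie in any vertical strip.
\end{proposition}

\begin{proof}
Finitely many disjoint closed discs can be moved into $U$ by a compactly supported diffeomorphism. So it suffices to find $g'$ with curvature $-1$ outside such discs. Let $g\in\G_0$ be obtained from the hyperbolic metric by lemma \ref{lem:dense}. In each cusp $Z_i$, choose a small disc that avoids the geodesics of the shortest cycles. Let $0\leq q\leq1$ be a sum of non-zero bump functions, one in each of these discs, small enough that $g'=(1+q^2)g$ is negatively curved. By \eqref{eq:monotone}, applied with smaller cusps, $g'\in\G_0$.

Define $E_i'$, $\phi_{ij}'$ and $\varphi'$ for $g'$ with the same coordinate $r$ as for $g$, so that \eqref{eq:zero-mode} holds for $r$ very negative. (Primes do not denote derivatives here.) Let $\T^0>0$ be the least length for $g$, and
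\[
F(s)=s^{\kappa/2}e^{s\T^0}\varphi'(s).
\]
Passing to the smaller cusps changes both $\T^0$ and $\varphi'$, but only multiplies $F$ by a constant.

\textbf{1. $F$ is unbounded as $s\to+\infty$.} Let $s>1$ be real and $\mu=s(s-1)$. With the Laplacian of $g$, we have $(-\Delta+\mu)(E_i'-E_i)=-\mu q^2E_i'$ and $E_i'-E_i\in L^2$. So $(1+P)qE_i'=qE_i$, where the operator $P=\mu q(-\Delta+\mu)^{-1}q$ satisfies $0\leq P\leq1$. Green's formula and \eqref{eq:zero-mode} give
\[
(2s-1)|H_j|(\phi_{ij}-\phi_{ij}')=\mu\langle qE_i',qE_j\rangle=\mu\langle(1+P)^{-1}qE_i,qE_j\rangle.
\]
The matrix on the right is at least $\mu/2$ times the Gram matrix of the $qE_i$. By proposition \ref{prop:E}, $qE_i=q\mathbf{1}_{Z_i}e^{-sr}+\Oo_{L^2}(1)$. The main terms are orthogonal, and their norms tend to infinity since $r<0$ in $Z_i$. So the least eigenvalue of the Gram matrix tends to infinity. As the $\phi_{ij}$ are bounded, $|\varphi'(s)|\to\infty$, and $|F(s)|\to\infty$.

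\textbf{2. If the resonances lie in a strip, $F$ is bounded.} Let $\widetilde\varphi$ be the scattering determinant of $g'$ normalized with the smaller cusps. For $\delta$ large, it has no zero in $\{\sigma>\delta\}$, and it is bounded there by proposition \ref{prop:E}. So $K-\log\widetilde\varphi$ is holomorphic with positive real part. By the Schwarz lemma, it is $\Oo(|s|^2)$ for $\sigma\geq\delta+1$. The same then holds for $\log F$.

By \eqref{eq:two-terms} with $T=0$, there is a constant $A'\neq0$ such that $|F/A'-1|\leq\frac12$ on the line $\sigma=\delta+1$, outside a compact set. So $\log F$ is bounded on this line. By the Phragm\'en--Lindel\"of principle, it is bounded to the right of it. This contradicts step 1.
\end{proof}

\end{document}
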